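\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Weakly persistent centers of polynomial systems\\ of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The system $\dot z=z+\eps F$, $\dot w=-w-\eps G$ has a weakly persistent center if the origin is a center for every $\eps$. For general $F$ and $G$, these centers have been classified up to degree three. We remove the bound on the degree when the monomial $zw$ occurs in both $F$ and $G$, provided that the quadratic part is not a codimension-four center and avoids, up to scaling, an explicit countable set. The necessary and sufficient condition is that $F\,dw+G\,dz$ is the pull-back of a polynomial form by a polynomial map $(zw,K)$. This gives an explicit list of centers in each degree, for complex and for real systems, and the proof uses no computer algebra. Weakly persistent isochronous centers containing the two monomials $zw$ satisfy the same condition without exception. New families of unbounded degree show that the hypothesis on $zw$ cannot be dropped and that infinitely many exceptions are needed.

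\medskip
\noindent\textbf{Keywords:} weakly persistent center; composition condition; polynomial system; reversible center; monodromy group.
\end{abstract}

\section{Introduction}

The center--focus problem goes back to Poincar\'e and Lyapunov. It was solved for quadratic systems by Dulac \cite{Dulac}, and it remains open for general cubic systems. In higher degree, complete answers are available only for families with additional structure; see \cite{RS}.

Cima, Gasull and Medrado \cite{CGM} proposed to study centers that survive when the nonlinearity is multiplied by a constant. Chen, Romanovski and Zhang \cite{CRZ} carried this idea over to complex systems. Consider
\begin{equation}\label{sys}
\begin{cases}
\dot z=z+\eps F(z,w),\\
\dot w=-w-\eps G(z,w),
\end{cases}
\qquad
F=\sum_{2\le i+j\le n}a_{ij}z^iw^j,\quad
G=\sum_{2\le i+j\le n}b_{ij}w^iz^j,
\end{equation}
with independent complex coefficients. The origin is a \emph{weakly persistent center} if it is a center for all $\eps\in\C$. Such centers were determined in \cite{CRZ} for cubic Lotka--Volterra systems, and their linearizability was studied in \cite{Men}. Recently Li, Liu, Cao and Yu \cite[Theorem 3.1]{LLCY} settled the general case $n=3$. Their answer consists of the conditions $\mathrm F_{01}$--$\mathrm F_{28}$, whose necessity rests on a computer decomposition of the ideal of seven singular point quantities. To our knowledge, no comparable result is known for any $n\ge4$.

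Our aim is a classification that holds for all $n$ at once. Some restriction must be expected, because every center with a homogeneous nonlinearity is weakly persistent, and these centers are not classified in arbitrary degree. We restrict only the quadratic terms. Suppose that $a_{11}b_{11}\ne0$ and that the quadratic part lies outside an explicit exceptional set. Theorem~\ref{thm:main} states that the origin is a weakly persistent center if and only if
\[
F=zN+P_w,\qquad G=wN+P_z,\qquad P,N\in\C[zw,K],
\]
for some polynomial $K$. Up to scaling, the exceptional set consists of one curve and countably many points, and in each degree only finitely many of these points matter. The remaining quadratic parts, which are covered by \cite{LLCY} for $n=3$, are not classified here.

The condition above is a two-variable form of the composition condition for Abel equations \cite{AL}, which characterizes parametric centers of polynomial Abel equations by a theorem of Pakovich \cite{Pak2}. Our proof compares the system with a second center and examines the first term in which they differ. It thus belongs to the variational approach of Ilyashenko \cite{Ily} and Movasati \cite{Mov}, but here the perturbation may have any degree. We also use Cherkas' involution \cite{Che}, Christopher's idea of applying L\"uroth's theorem to center conditions \cite{Chr}, and Pakovich's monodromy argument for moment problems \cite{Pak1}.

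Section~\ref{sec:pre} collects the definitions and tools. Section~\ref{sec:main} contains the classification and its real form. Section~\ref{sec:iso} treats isochronous centers, Section~\ref{sec:ex} constructs centers that are not of composition type, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Singular point quantities and the quadratic part}

Put
\[
u=zw,\qquad \{f,g\}=f_zg_w-f_wg_z,\qquad X_0=\{\cdot\,,u\}=z\partial_z-w\partial_w .
\]
The origin is a center if there is an analytic first integral $zw+O(3)$. There is a unique formal series $H=u+O(3)$, with coefficients in $\C[\eps]$ and without monomials $u^k$, $k\ge2$, such that $\dot H=\sum_{k\ge1}g_k(\eps)u^{k+1}$. By the Poincar\'e--Lyapunov theorem, the origin is a center exactly when all singular point quantities $g_k(\eps)$ vanish \cite[Chapter 3]{RS}. Since these are polynomials, a center for infinitely many $\eps$ is weakly persistent.

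\begin{lemma}\label{lem:PN}
If the origin is a weakly persistent center, there are unique polynomials $P=O(3)$ and $N=O(1)$, with no monomial $u^k$ in $P$, such that
\begin{equation}\label{PN}
F=zN+P_w,\qquad G=wN+P_z .
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $\eps$ in $\dot H=0$ shows that $X_0P=zG-wF$ has a solution. Exactly one solution has no monomial $u^k$, and it is a polynomial. The equation reads $z(G-P_z)=w(F-P_w)$, which gives $N$.
\end{proof}

Under \eqref{PN}, the vector field of \eqref{sys} is $X_0+\eps Y$ with $Y=NX_0+\{\cdot\,,P\}$, and its divergence is $\eps X_0N$. Denoting the homogeneous components of $P$ and $N$ by subscripts, we have
\begin{equation}\label{lead}
\begin{aligned}
N_1&=(2a_{20}-b_{11})z+(2b_{20}-a_{11})w,\\
P_3&=\tfrac13b_{02}z^3+(b_{11}-a_{20})z^2w+(a_{11}-b_{20})zw^2+\tfrac13a_{02}w^3 .
\end{aligned}
\end{equation}

Suppose that $a_{11}b_{11}\ne0$. In the coordinates $(b_{11}z,a_{11}w)$, the quadratic terms of $F$ and $G$ become $az^2+zw+cw^2$ and $\tilde aw^2+zw+\tilde cz^2$, where
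\[
a=\frac{a_{20}}{b_{11}},\qquad \tilde a=\frac{b_{20}}{a_{11}},\qquad
c=\frac{a_{02}b_{11}}{a_{11}^2},\qquad \tilde c=\frac{b_{02}a_{11}}{b_{11}^2}.
\]
By Dulac's theorem \cite{Dulac}, \cite[Section 3.7]{RS}, this quadratic system has a center if and only if it is Hamiltonian, reversible, or of codimension four, that is,
\[
\text{(H)}\ \ a=\tilde a=\tfrac12;\qquad
\text{(R)}\ \ a=\tilde a,\ c=\tilde c;\qquad
\text{(Q)}\ \ a=\tilde a=-2,\ c\tilde c=1 .
\]
In case (R) we put
\[
\alpha=a-c,\qquad \kappa=1+a+c,\qquad \beta=2-\kappa .
\]
In the variables $x=z+w$, $y=z-w$, the quadratic vector field at $\eps=1$ is then
\begin{equation}\label{X}
X=yL\,\partial_x+\Bigl(f-\frac\beta2y^2\Bigr)\partial_y,\qquad
L=1+\alpha x,\qquad f=x+\frac\kappa2x^2 .
\end{equation}
We call the quadratic part \emph{exceptional} if (Q) holds, or if (R) holds together with one of
\begin{align*}
\text{(E$_1$)}\quad&\kappa=0,\quad (k-1)\alpha=2j-1
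&&\text{for some integers } j\ge1,\ k\ge0,\ 2j+k\ge4;\\
\text{(E$_2$)}\quad&\kappa=2\alpha,\quad (2j-k-2)\alpha=2j-1
&&\text{for some integers } 1\le k\le j .
\end{align*}
The last two conditions define sets of rational points on two lines in the $(a,c)$-plane.

\subsection{The composition condition}

We say that \eqref{sys} is of \emph{composition type} if \eqref{PN} holds with $P,N\in\C[u,K]$ for some $K\in\C[z,w]$. Equivalently, $F\,dw+G\,dz$ is the pull-back of a polynomial form by $(u,K)$. This property is invariant under scalings of $z$ and $w$.

\begin{lemma}\label{lem:suff}
A system of composition type has a weakly persistent center. If its quadratic part is nonzero, then $K$ can be chosen without monomials $u^k$, of order $d_0\in\{1,3\}$ and degree $d\le n+1$, and
\begin{equation}\label{list}
\begin{aligned}
P&\in\operatorname{span}\{u^iK^j:\ 2i+d_0j\ge3,\ 2i+dj\le n+1\},\\
N&\in\operatorname{span}\{u^iK^j:\ (i,j)\ne(0,0),\ 2i+dj\le n-1\}.
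\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Subtracting a polynomial in $u$, we may assume that $K$ has no monomial $u^k$, $k\ge0$. The system is given by the form $\omega=(1+\eps N)du+\eps\,dP$, which is the pull-back of a form $\omega'$ on the $(u,K)$-plane. For small $\eps$ the form $\omega'$ is nonsingular at the origin. Hence $U\omega'=dh$ for analytic germs with $U(0)=1$ and $h(0)=0$. Then $h(u,K)=zw+O(3)$ is a first integral, and the center is weakly persistent.

For the second assertion, take $P$ and $N$ as in Lemma~\ref{lem:PN}; this changes them only by polynomials in $u$. The lowest and the highest homogeneous components of $K$ are both algebraically independent of $u$. So the order and the degree of $\sum c_{ij}u^iK^j$ are the least $2i+d_0j$ and the greatest $2i+dj$ that occur. This gives \eqref{list}. If $d_0\notin\{1,3\}$, then $P_3=N_1=0$.
\end{proof}

\begin{lemma}\label{lem:luroth}
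Let $P,N\in\C[z,w]$, and suppose that the integers $i-j$, taken over the monomials $z^iw^j$ of $P$ and $N$, have greatest common divisor $1$. If $\C(u,P,N)\ne\C(z,w)$, then
\[
\mathcal A:=\C(u,P,N)\cap\C[z,w]=\C[u,K]
\]
for a polynomial $K$ without monomials $u^k$.
\end{lemma}

\begin{proof}
Let $\Bbbk=\C(u)$, so that $\C(z,w)=\Bbbk(z)$ and $\mathcal A\subset\Bbbk[z,z^{-1}]$. By L\"uroth's theorem, $\Bbbk(P,N)=\Bbbk(T)$ with $T$ of degree at least two in $z$. Let $\Sigma$ be the set of poles of the elements of $\mathcal A$, regarded as functions of $T$. It is nonempty, and $T^{-1}(\Sigma)\subset\{0,\infty\}$. In particular, its points are defined over $\Bbbk$.

If $\Sigma$ has two points, a M\"obius change gives $T=z^l$ with $l\ge2$, contrary to the hypothesis. We may therefore take $\Sigma=\{\infty\}$. Then $T\in\Bbbk[z,z^{-1}]$ and $\mathcal A\subset\Bbbk[T]$. An affine change over $\Bbbk$ replaces $T$ by
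\[
K=\sum_{i\ge1}\bigl(p_i(u)z^i+q_i(u)w^i\bigr),
\]
where the polynomials $p_i,q_i$ have no common zero. Thus $K$ is nonconstant on some component of every curve $u=h$.

For $R\in\mathcal A$, write $g(u)R=A(u,K)$ with polynomials $g\ne0$ and $A$, and with $\deg g$ minimal. If $g(h)=0$, then $A(h,\cdot)$ has infinitely many zeros, so $u-h$ can be cancelled. Hence $g$ is constant.
\end{proof}

\subsection{Comparison of two centers}

Put $z=r\zeta$ and $w=r/\zeta$. This embeds $\C[[z,w]]$ in $\B=\C(\zeta)[[r]]$, graded by the power of $r$, with
\[
u=r^2,\qquad X_0=\zeta\partial_\zeta,\qquad \{f,g\}=\frac{\zeta}{2r}(f_\zeta g_r-f_rg_\zeta).
\]
Fix $m\ge2$. We call a pair $(P,N)\in r^{m+1}\B\times r^{m-1}\B$ \emph{integrable} if there is a series $H=\sum_{j\ge0}\eps^jH_j$, with $H_0=u$ and $H_j\in r^3\B$ for $j\ge1$, such that
\begin{equation}\label{int}
(1+\eps N)\{H,u\}+\eps\{H,P\}=0,\qquad\text{that is,}\qquad X_0H_{j+1}=-YH_j .
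\end{equation}
A weakly persistent center whose nonlinear terms begin in degree $m$ gives an integrable pair.

A substitution that fixes $r$ multiplies all brackets by a common unit. Therefore integrability is preserved by $\zeta\mapsto1/\zeta$ and by the \emph{near-identity} substitutions $\zeta\mapsto\zeta+O(r)$. We shall use the latter through the following observation.
\begin{itemize}
\item[$(*)$] If a near-identity substitution sends the polynomials $P,N$ into $\C(T)[[r]]$, where $T\in\C(\zeta)$ has degree at least two, then $\C(u,P,N)\ne\C(z,w)$.
\end{itemize}
Indeed, the image $r\zeta+O(r^2)$ of $z$ does not lie in the field $\C(T)((r))$.

Let $[g]\in\C[[r]]$ denote the constant term of the Laurent expansion of $g\in\B$ at $\zeta=0$. For $j=1,2,\dots$ in turn, replace $H$ by $H-\eps^j\phi_j(\sqrt H)$, where $\phi_j(r)=[H_j]$. We thereby arrange that $[H_j]=0$ for all $j\ge1$. The operator $X_0$ preserves degrees and is injective on such elements, so \eqref{int} now determines $H$.

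By induction, $H_j$ has order at least $2+j(m-1)$. Its component $H^0_j$ of that degree solves \eqref{int} for the \emph{leading pair} $(P_{m+1},N_{m-1})$, whose operator we denote by $Y^0$. Put $H^0=\sum\eps^jH_j^0$. If $P,N\in\C[[z,w]]$, then all $H_j$ lie in $\C[[z,w]]$. In particular, the quadratic part of a weakly persistent center is a center.

\begin{lemma}\label{lem:comp}
Let $(P,N)$ and $(\widehat P,\widehat N)$ be distinct integrable pairs with the same leading pair. Let $e\ge1$ be the least integer for which
\[
(\Pi,\Lambda)=\bigl((P-\widehat P)_{m+1+e},\,(N-\widehat N)_{m-1+e}\bigr)\ne(0,0).
\]
Then there is a series $S=\sum_{j\ge1}\eps^jS_j$, with $S_j\in\B$ homogeneous of degree $2+j(m-1)+e$, such that
\begin{equation}\label{var}
(X_0+\eps Y^0)S+\eps\bigl(\Lambda X_0H^0+\{H^0,\Pi\}\bigr)=0 .
\end{equation}
If both pairs lie in $\C[[z,w]]$, then the $S_j$ are polynomials in $z,w$.
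\end{lemma}

\begin{proof}
Subtracting the two recursions gives
\[
X_0(H_{j+1}-\widehat H_{j+1})=-Y(H_j-\widehat H_j)-(Y-\widehat Y)\widehat H_j .
\]
By induction, $H_j-\widehat H_j$ has order at least $2+j(m-1)+e$. Let $S_j$ be its component of that degree. The lowest terms of the displayed identity give \eqref{var}.
\end{proof}

The next two lemmas analyze \eqref{var} for Hamiltonian and for reversible leading pairs.

\begin{lemma}\label{lem:ham}
Let $p(\zeta)$ be a Laurent polynomial with poles at $0$ and $\infty$ and with zero constant term. Suppose that $(r^{m+1}p,N)$ and $(r^{m+1}p,\widehat N)$ are integrable, where $N,\widehat N\in r^m\B$ are distinct, and let $r^dq(\zeta)$ be the first term of $N-\widehat N$. If $\zeta_1(t),\dots,\zeta_s(t)$ are the branches of $p^{-1}$ that tend to $\infty$ with $t$, then
\[
\tau(t)=q(\zeta_1(t))+\dots+q(\zeta_s(t))
\]
is a polynomial.
\end{lemma}

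\begin{proof}
Here $H^0=u+\eps r^{m+1}p$ and $X_0+\eps Y^0=\{\cdot\,,H^0\}$. With $\theta=1+d/2$, equation \eqref{var} becomes $\theta\{S,H^0\}=\eps q\{u^\theta,H^0\}$. Take $\zeta$ and $h=H^0$ as coordinates, by solving $u=h-\eps p\,u^{(m+1)/2}$ in powers of $\eps$. Then
\[
\theta\,\partial_\zeta S=\eps q\,\partial_\zeta u^\theta .
\]
Lagrange's formula gives
\[
u^\theta=h^\theta+\theta\sum_{j\ge1}\frac{(-\eps p)^j}{j!}\,\partial_h^{\,j-1}h^{\theta-1+j(m+1)/2}.
\]
None of these derivatives vanishes, because the exponent exceeds $j-1$. The coefficients of $S$ are rational in $\zeta$. Hence $q\,p^j\,dp$ is the differential of a rational function for every $j\ge0$.

The function $\tau$ is single-valued and meromorphic at $t=\infty$, and
\[
\operatorname{res}_{t=\infty}\tau(t)\,t^j\,dt=\operatorname{res}_{\zeta=\infty}q\,p^j\,dp=0,\qquad j\ge0 .
\]
So its Laurent series at infinity contains no negative power of $t$.
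\end{proof}

\begin{lemma}\label{lem:rev}
Let $X$ be given by \eqref{X}, with $\nu=\alpha-\beta\ne0$, and suppose that neither $(\mathrm E_1)$ nor $(\mathrm E_2)$ holds. Let $\Pi(x,y)$ be a homogeneous polynomial of degree $d\ge4$, odd in $y$. If
\begin{equation}\label{coh}
X\sigma-\nu y\sigma=y\Pi
\end{equation}
has a solution $\sigma\in\C[[x,y]]$, then $\Pi=0$.
\end{lemma}

\begin{proof}
The operator on the left changes the parity in $y$. We may therefore write
\[
\sigma=\sum_{j\ge0}s_j(x)y^{2j+1},\qquad \Pi=\sum_{j\ge0}\gamma_jx^{d-2j-1}y^{2j+1},
\]
where $\gamma_j=0$ for $2j+1>d$. Equation \eqref{coh} gives $s_0=0$ and
\begin{equation}\label{rec}
(2j+3)fs_{j+1}=\gamma_jx^{d-2j-1}-\mathcal L_js_j,\qquad
\mathcal L_j=L\frac{d}{dx}-\alpha-\Bigl(j-\frac12\Bigr)\beta .
\end{equation}
Thus each $s_j$ is a rational function that is regular at $0$, and its only possible finite pole is the zero of $1+\kappa x/2$. Suppose that $\Pi\ne0$, and let $l\ge1$ be least with $\gamma_{l-1}\ne0$. Then
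\[
s_l=\frac{\gamma_{l-1}}{2l+1}\,\frac{x^{d-2l}}{1+\kappa x/2},\qquad d\ge2l .
\]

\medskip\noindent\textbf{Case 1. $\kappa=0$.}
The $s_j$ are polynomials, and
\[
\mathcal L_jx^k=\bigl((k-1)\alpha-(2j-1)\bigr)x^k+kx^{k-1}.
\]
Suppose that $j=l+i$ and that $s_j$ has degree $k=d-2l-i\ge0$, as it does for $i=0$. Since $2j+k=d+i\ge4$ and $(\mathrm E_1)$ fails, $\mathcal L_js_j$ has degree $k$. As $d-2j-1<k$, the polynomial $xs_{j+1}$ has degree $k$ as well. By induction we reach $k=0$, where this is impossible.

\medskip\noindent\textbf{Case 2. $\kappa=2\alpha\ne0$.}
Now $f=xL$, and
\[
\mathcal L_jL^{-k}=\bigl((2j-k-2)\alpha-(2j-1)\bigr)L^{-k}.
\]
Since $(\mathrm E_2)$ fails, induction on \eqref{rec} shows that $s_{l+i}$ has a pole of exact order $i+1$ at $L=0$. The same recursion gives $s_j=O(x^{d-2j-1})$ at infinity. Hence $L^{i+1}s_{l+i}$ is a nonzero polynomial of degree at most $d-2l-i$. This is impossible for large $i$.

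\medskip\noindent\textbf{Case 3. $\kappa\ne0$ and $\kappa\ne2\alpha$.}
Put $x_1=-2/\kappa$, so that $L(x_1)\ne0$. By \eqref{rec}, $s_{l+i}$ has a pole of exact order $2i+1$ at $x_1$. Define germs at $x=0$ by
\[
LE'=\beta E,\quad E(0)=1,\qquad W'=\frac{fE}{L},\qquad \Psi_j=\frac{s_j}{L}\,E^{1/2-j}.
\]
Fix $J\ge l$ such that $\gamma_j=0$ for $j\ge J$. Since $\Psi_j'=L^{-2}E^{1/2-j}\mathcal L_js_j$, we have
\[
\frac{d\Psi_j}{dW}=-(2j+3)\Psi_{j+1},\qquad j\ge J .
\]
Choose a local coordinate $v$ with $W-W(0)=v^2$, and let $\iota$ be the involution $v\mapsto-v$. All derivatives of $\Psi_J$ with respect to $W$ are regular at $0$. Therefore $\Psi_J$ contains no odd power of $v$, that is, it is $\iota$-invariant.

We next construct an $\iota$-invariant rational function $\Theta$ and an $\iota$-invariant rational form $\Omega$ with the following properties: $\Theta$ has a pole at $x_1$, $\Omega$ has a simple zero at $x_1$, and every other pole of $\Theta$ is a pole of $\Omega$.

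If $\beta+i\alpha=0$ for some $i\in\{0,1,2\}$, then $\alpha\ne0$ and $E=L^{-i}$. In this case take
\[
\Theta=\Psi_J^2,\qquad \Omega=dW=fL^{-i-1}dx .
\]
Otherwise the triangular system $LQ'+\beta Q=f$ has a polynomial solution $Q$ of degree at most two, and we may choose $W=EQ$. If $Q(x_1)=0$, then also $Q'(x_1)=0$, so $Q$ is a nonzero multiple of $(1+\kappa x/2)^2$. Evaluation at $x=0$ would then give $\kappa+\beta=0$, whereas $\kappa+\beta=2$. So $Q(x_1)\ne0$, and we take
\[
\Theta=\Psi_J^2W^{2J-1}=s_J^2L^{-2}Q^{2J-1},\qquad \Omega=\frac{dW}{W}=\frac{f\,dx}{LQ}.
\]
In both cases $\Theta$ can have poles only at $x_1$, at $\infty$, and at the zero of $L$ if there is one. The form $\Omega$ has poles at the last two points, so the required properties hold.

By L\"uroth's theorem, the $\iota$-invariant rational functions form a field $\C(T)$, and $T$ is ramified at $0$. Since $\Omega/dT$ is invariant, $\Omega$ is a pull-back by $T$. Every point of the fiber of $T$ through $x_1$ is therefore a pole of $\Theta$ and not a pole of $\Omega$. Hence this fiber is $\{x_1\}$, and $\Omega$ vanishes at $x_1$ to order at least $\deg T-1$. It follows that $\deg T=2$. So $\iota$ is the M\"obius involution fixing $0$ and $x_1$:
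\[
\iota(x)=-\frac{x}{1+\kappa x},\qquad \iota^*(f\,dx)=\frac{f\,dx}{(1+\kappa x)^4}.
\]
The invariance of $dW$ now gives $\mu\circ\iota=(1+\kappa x)^4\mu$ for $\mu=E/L$. Taking logarithmic derivatives and using $\mu'/\mu=-\nu/L$, we obtain
\[
\frac{\nu}{1+(\kappa-\alpha)x}+\frac{\nu(1+\kappa x)}{1+\alpha x}=4\kappa .
\]
The coefficients of $1$ and $x^2$ give $\nu=2\kappa$ and $(\kappa-\alpha)(\kappa-2\alpha)=0$. Thus $\kappa=\alpha$ and $\beta=-\kappa$, which again contradicts $\kappa+\beta=2$.
\end{proof}

\section{Weakly persistent centers in complex systems of arbitrary degree}\label{sec:main}

\subsection{Weakly persistent center conditions}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge2$ be arbitrary. Suppose that $a_{11}b_{11}\ne0$ and that the quadratic part of \eqref{sys} is not exceptional. Then the origin is a weakly persistent center if and only if the system is of composition type, that is,
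\[
F=zN+P_w,\qquad G=wN+P_z,\qquad P,N\in\C[zw,K],
\]
for some polynomial $K$. The possible $K$, $P$ and $N$ are described by \eqref{list}.
\end{thm}

One case of the proof also applies to systems without quadratic terms, so we treat it first.

\begin{thm}\label{thm:ham}
Let $m$ be even, and suppose that the terms of lowest degree in $(F,G)$ are $(\partial_wP_{m+1},\partial_zP_{m+1})$ for a form $P_{m+1}$ of degree $m+1$. Suppose that $p(\zeta)=P_{m+1}(\zeta,1/\zeta)$ has poles at $0$ and $\infty$, and that its monodromy group is doubly transitive. Then the origin is a weakly persistent center if and only if the system is of composition type.
\end{thm}

\begin{proof}
Sufficiency is Lemma~\ref{lem:suff}. For necessity, take $(P,N)$ from Lemma~\ref{lem:PN}; then $N\in r^m\B$. The substitution $\zeta\mapsto\zeta-r^eg(\zeta)/p'(\zeta)$ removes a term $r^{m+1+e}g(\zeta)$ from $P$ and leaves the lower terms unchanged. After a near-identity substitution we may thus assume that
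\begin{equation}\label{norm}
P=r^{m+1}p(\zeta).
\end{equation}

We claim that $N\in\C[p][[r]]$. If not, let $r^dq$ be its first term with $q\notin\C[p]$, and let $\widehat N$ be the sum of the preceding terms. The operator $\widehat Y$ of the pair $(P,\widehat N)$ maps $\C[p][[r]]$ into
\[
\zeta p'\,\C[p][[r]]=X_0\bigl(\C[p][[r]]\bigr).
\]
So this pair is integrable, and Lemma~\ref{lem:ham} applies.

Let $\zeta_1,\dots,\zeta_M$ be all the branches of $p^{-1}$, and let $v\in\C^M$ be the indicator vector of $\zeta_1,\dots,\zeta_s$. Here $0<s<M$. Analytic continuation gives
\[
\sum_{i=1}^M(gv)_i\,q(\zeta_i(t))=\tau(t)
\]
for every element $g$ of the monodromy group. By double transitivity, $\C^M$ is the sum of the trivial module and one nontrivial irreducible module. The vector $v$ has a nonzero component in each, so the vectors $gv$ span $\C^M$. Hence $q(\zeta_1(t))$ is a constant multiple of $\tau(t)$, and $q\in\C[p]$. This contradiction proves the claim.

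By $(*)$ we have $\C(u,P,N)\ne\C(z,w)$ for the original polynomials. Since $p$ is indecomposable and has two poles, it is not a function of $\zeta^l$ for any $l\ge2$. Lemma~\ref{lem:luroth} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove the necessity. Scale the variables so that $a_{11}=b_{11}=1$, and take $(P,N)$ from Lemma~\ref{lem:PN}. The quadratic part is a center and (Q) is excluded, so (H) or (R) holds. By \eqref{lead},
\[
N_1=(2a-1)(z+w),\qquad P_3=\tfrac13\tilde cz^3+(1-a)zw(z+w)+\tfrac13cw^3 .
\]
The numbers $2a-1$ and $1-a$ are not both zero, so the hypothesis of Lemma~\ref{lem:luroth} on the exponents is satisfied. Put $\xi=\zeta+1/\zeta$. In case (H) we have $N_1=0$ and
\[
p(\zeta)=\tfrac13\tilde c\,\zeta^3+\tfrac12\xi+\tfrac13c\,\zeta^{-3}.
\]
We distinguish three cases.

\medskip\noindent\textbf{Case 1. (H) holds, with $c\ne\tilde c$ or $c=\tilde c=0$.}
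By Theorem~\ref{thm:ham}, it suffices to show that the monodromy group of $p$ is doubly transitive. If $c=\tilde c=0$, then $p$ has degree two. If exactly one of $c,\tilde c$ vanishes, the group is transitive of degree four and contains a $3$-cycle, so it is doubly transitive.

Let $c\tilde c\ne0$, and suppose that $p=\phi\circ T$ with both degrees greater than one. If $\phi$ has two poles, then $p\in\C(\zeta^l)$ with $l\ge2$, which is false. So we may take $\phi$ to be a polynomial. Then $\deg\phi=3$, and the poles of $T$ are simple and lie at $0$ and $\infty$. Hence $p(\lambda/\zeta)=p(\zeta)$ for some $\lambda\ne0$. Comparing coefficients gives $\lambda=1$ and $c=\tilde c$, a contradiction. The group is therefore primitive of degree six. All such groups, namely $PSL_2(5)$, $PGL_2(5)$, $A_6$ and $S_6$, are doubly transitive \cite{DM}.

\medskip\noindent\textbf{Case 2. (H) holds, with $c=\tilde c\ne0$.}
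Now $p=\phi(\xi)$ for a cubic polynomial $\phi$, and
\[
\phi(\xi)-\phi(2)=(\xi-2)\bigl(\tfrac13c(\xi+1)^2+\tfrac12\bigr).
\]
Normalize $P$ as in \eqref{norm}, and let $\widehat N$ be the image of $N$ under $\zeta\mapsto1/\zeta$. The pair $(P,\widehat N)$ is integrable. Suppose that $N\ne\widehat N$. Lemma~\ref{lem:ham} gives a rational function $q\ne0$ such that
\[
q(1/\zeta)=-q(\zeta),\qquad q(\zeta_1)+q(\zeta_2)+q(\zeta_3)=\tau(t),
\]
where $\xi_i=\zeta_i+1/\zeta_i$ are the three roots of $\phi(\xi)=t$.

Continue this identity to a punctured neighborhood of $t_0=\phi(2)$. The quadratic factor above has two distinct roots with sum $-2$. After renumbering, there are three possibilities for the limits of $(\xi_1,\xi_2,\xi_3)$ at $t_0$.
\begin{itemize}
\item They are distinct, the first is $2$, and the others differ from $\pm2$. One turn around $t_0$ inverts $\zeta_1$ and fixes $\zeta_2,\zeta_3$. Hence $q(\zeta_1)=0$.
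\item They are $(2,-2,0)$. One turn inverts $\zeta_1,\zeta_2$ and fixes $\zeta_3$. Hence $q(\zeta_3)=\tau(t)$.
\item They are $(2,2,-4)$. Two turns invert $\zeta_1,\zeta_2$ and fix $\zeta_3$. Again $q(\zeta_3)=\tau(t)$.
\end{itemize}
In each case $q$ is a polynomial in $p$, so $q(1/\zeta)=q(\zeta)$. This contradicts $q\ne0$. Thus $P,N\in\C(\xi)[[r]]$, and we conclude by $(*)$ and Lemma~\ref{lem:luroth}.

\medskip\noindent\textbf{Case 3. (R) holds, with $a\ne\frac12$.}
Here $N_1=\nu x$, where $\nu=2a-1=\alpha-\beta\ne0$. Let $g$ be a form of degree $e\ge1$. The substitution $(z,w)\mapsto(z\exp g,\,w\exp(-g))$ is near-identity and preserves $\C[[z,w]]$. It fixes $P_3$ and $N_1,\dots,N_e$, and it adds $\nu yg$ to $N_{e+1}$. Composing such substitutions, we may assume that $N$ is even in $y$.

Let $\widehat P(x,y)=P(x,-y)$. The pair $(\widehat P,N)$ is integrable and has the same leading pair as $(P,N)$. Suppose that $P\ne\widehat P$. The first term $\Pi$ of $P-\widehat P$ is odd in $y$ and has degree at least four. The degrees of $H^0_j$ and $S_j$ increase with $j$, so we may set $\eps=1$ in \eqref{var}. This gives $H^0,S\in\C[[z,w]]$ with
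\[
XH^0=0,\qquad XS=\{\Pi,H^0\},
\]
where $X$ is the field \eqref{X}.

The fields $\{\cdot\,,H^0\}$ and $X$ annihilate $H^0$ and have the same nondegenerate linear part. Hence $\{\cdot\,,H^0\}=\mu_0X$ for a unit $\mu_0$. The first field has zero divergence and $\operatorname{div}X=\nu y$, so $X\mu_0=-\nu y\mu_0$. Since $XS=\mu_0X\Pi$, the series
\[
\sigma=\frac1\nu\Bigl(\frac{S}{\mu_0}-\Pi\Bigr)
\]
satisfies \eqref{coh}. Lemma~\ref{lem:rev} gives $\Pi=0$, a contradiction. Thus $P,N\in\C(\xi)[[r]]$, and we conclude as in Case 2.

\medskip
This proves the necessity. The sufficiency and the description \eqref{list} follow from Lemma~\ref{lem:suff}.
\end{proof}

For $n=3$, the cases $d=1$, $d=2$ and $d\ge3$ of \eqref{list} lead to $\mathrm F_{02}$, to $\mathrm F_{04}$ and $\mathrm F_{05}$, and to $\mathrm F_{01}$ of \cite{LLCY}. The first new degree reads as follows.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, a quartic system has a weakly persistent center if and only if it is Hamiltonian, or \eqref{PN} holds with one of the following, where $h$ and the $\lambda_i$ are constants:
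\begin{enumerate}
\item $P,N\in\C[zw,\,z+hw]$;
\item $P=\lambda_1zwK$ and $N=\lambda_2K+\lambda_3zw$, where $\deg K\le3$ and $K(0)=0$;
\item $P=(\lambda_0+\lambda_1zw)K$ and $N=\lambda_2K+\lambda_3zw$, where $K$ is a cubic form.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $n=4$ in \eqref{list}, and move the term $u^2$ of $P$ into $N$. The three families correspond to $d=1$, to $d_0=1<d\le3$, and to $d_0=d=3$. If $d\ge4$, then $N\in\C[u]$ and the system is Hamiltonian.
\end{proof}

\begin{remark}
For fixed $n$, only finitely many points $(a,c)$ of $(\mathrm E_1)$ and $(\mathrm E_2)$ can carry a weakly persistent center that is not of composition type. Indeed, among the systems of degree at most $n$ satisfying (R), such centers form a constructible set by \eqref{list}. Its projection to the $(a,c)$-plane is constructible and countable, hence finite.
\end{remark}

\begin{remark}
For every even $m$, Theorem~\ref{thm:ham} applies to a generic form $P_{m+1}$. For generic $\lambda$, the function $p+\lambda\zeta$ has simple finite critical points with distinct critical values, and its monodromy group is then the full symmetric group.
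\end{remark}

\subsection{Reduction to the real system}

If $b_{ij}=\overline{a_{ij}}$, then \eqref{sys} is, up to the factor $i$, the complexification of the real system $\dot z=iz+i\eps F(z,\bar z)$.

\begin{corollary}
Let $z=x+iy$, and suppose that $a_{11}\ne0$ and that the quadratic part is not exceptional. The real system has a center for every $\eps\in\mathbb R$ if and only if it has the form
\[
\dot x=-y(1+\eps N)-\eps P_y,\qquad \dot y=x(1+\eps N)+\eps P_x,
\]
where $P,N\in\mathbb R[x^2+y^2,K]$ for some $K\in\mathbb R[x,y]$.
\end{corollary}

\begin{proof}
A center for all real $\eps$ is weakly persistent, so we only have to make $K$ real. Let $g^*$ be obtained from $g$ by conjugating the coefficients and exchanging $z$ and $w$. The uniqueness in Lemma~\ref{lem:PN} gives $P^*=P$ and $N^*=N$. Hence the ring $\mathcal A=\C[u,K]$ of Lemma~\ref{lem:luroth} also equals $\C[u,K^*]$. Neither generator contains a monomial $u^k$, so $K^*=\lambda K$ with $|\lambda|=1$. A constant multiple of $K$ is therefore real. Rewriting \eqref{PN} in $x,y$ and absorbing a factor $1/2$ into $P$ gives the stated form.
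\end{proof}

\section{Weakly persistent isochronous centers}\label{sec:iso}

The origin is a \emph{weakly persistent isochronous center} if, for every $\eps$, a near-identity analytic change of variables linearizes \eqref{sys} without changing the time. For these centers no quadratic part has to be excluded beyond $a_{11}b_{11}=0$.

\begin{thm}
In every degree, a system \eqref{sys} with $a_{11}b_{11}\ne0$ and with a weakly persistent isochronous center is of composition type.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that the quadratic part is not exceptional. The first linearization quantity involves only terms of degree at most three. By \cite[Section 4]{LLCY}, it equals
\[
a_{21}\eps-\bigl[a_{11}(a_{20}+b_{11})+\tfrac23a_{02}b_{02}\bigr]\eps^2 .
\]
Hence $3(a+1)+2c\tilde c=0$, which excludes (Q). If (R) holds with $\kappa=0$, this relation gives $c\in\{0,3/2\}$, so $\alpha\in\{-1,-4\}$. But the only negative values of $\alpha$ in $(\mathrm E_1)$ are $-3,-5,-7,\dots$. If (R) holds with $\kappa=2\alpha$, the relation gives $2c^2+9c+6=0$. Then $c$ is irrational, which excludes $(\mathrm E_2)$.
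\end{proof}

\section{Weakly persistent centers that are not of composition type}\label{sec:ex}

We now examine the hypotheses of Theorem~\ref{thm:main}. Throughout this section, $x=z+w$ and $y=z-w$. Condition (Q) must be excluded, because for $c\ne\tilde c$ the quadratic system itself is a weakly persistent center that violates \eqref{list}. The next result shows that infinitely many reversible quadratic parts must be excluded as well. For $n=3$ it is part of the family $\mathrm F_{10}$ of \cite{LLCY}.

\begin{thm}\label{thm:ex1}
For every odd $n\ge3$ and every $\lambda\ne0$, the system
\[
\dot x=y-\eps nx(y-\lambda y^{n-1}),\qquad \dot y=x-\eps(y^2+\lambda y^n)
\]
has a weakly persistent center and is not of composition type. Its quadratic part satisfies $(\mathrm E_1)$ with $\alpha=-n$.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{X}. With $p=\dot y$, we have
\[
\dot p=y-\eps^2n(y^3-\lambda^2y^{2n-1})-(n+2)\eps yp .
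\]
So $v=y^2$ satisfies the regular equation
\[
\frac{dv}{dp}=\frac{2p}{1-\eps^2n(v-\lambda^2v^{n-1})-(n+2)\eps p}.
\]
This yields an analytic first integral $p^2-y^2+O(3)=4zw+O(3)$.

The divergence is $-(n+2)\eps y$, so $N+(n+2)x\in\C[u]$. On a generic curve $u=h$, the function $N$ therefore has simple poles. If $P,N\in\C[u,K]$, then $N$ must have degree one in $K$, and so $K\in\C(u)[x]$. Then $P$ and $N$ are even in $y$, and so is $\dot y$. This is false for $\lambda\ne0$.
\end{proof}

Finally, we show that the composition condition fails in every degree when $a_{11}=b_{11}=0$. For $n\ge3$ and $\rho\ne0$, put
\[
q=\lambda_1\frac{(1+\rho x)^{n-1}-1}{(n-1)\rho},\qquad
p=q+\lambda_2x(1+\rho x),\qquad g=q'+(n-1)\rho\lambda_2x .
\]
The following family extends $\mathrm F_{12}$ of \cite{LLCY}, which is its case $n=3$.

\begin{thm}\label{thm:ex2}
For all $\lambda_1,\lambda_2,\lambda_3\in\C$, the system
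\[
\dot x=y(1+\eps p),\qquad \dot y=x(1+\eps q)+\eps\lambda_3xy+\eps gy^2
\]
has a weakly persistent center with $a_{11}=b_{11}=0$. For generic $\lambda_i$ it has degree $n$ and is not of composition type. Up to scaling, every quadratic part with $a_{11}=b_{11}=0$ and $a_{02}b_{02}\ne0$ occurs in this family.
\end{thm}

\begin{proof}
We use the reduction of \cite[Lemma 2.2]{LLCY}. A direct calculation gives
\[
(1+\eps p)\,\eps q'-\eps g(1+\eps q)=\gamma x,\qquad
\gamma=\eps^2\lambda_1\lambda_2-\eps(n-1)\rho\lambda_2 .
\]
Define $\mu$, $T$ and $R$ by
\[
\frac{\mu'}{\mu}=-\frac{\eps g}{1+\eps p},\quad \mu(0)=1,\qquad
T'=\frac{\mu x}{1+\eps p},\quad T(0)=0,\qquad R=\mu y-\eps\lambda_3T .
\]
Then $\mu(1+\eps q)=1+\gamma T$, and hence
\[
\dot T=x(R+\eps\lambda_3T),\qquad \dot R=x(1+\gamma T).
\]
The equation for $dT/dR$ is regular at the origin. It yields an analytic first integral $2T-R^2+O(3)=4zw+O(3)$.

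The quadratic coefficients are $a_{11}=b_{11}=0$ and
\[
\begin{aligned}
2a_{20}&=3\lambda_1+\lambda_2+\lambda_3,&\qquad 2a_{02}&=\lambda_1-\lambda_2-\lambda_3,\\
2b_{20}&=3\lambda_1+\lambda_2-\lambda_3,& 2b_{02}&=\lambda_1-\lambda_2+\lambda_3 .
\end{aligned}
\]
They fill the hyperplane $a_{20}+a_{02}=b_{20}+b_{02}$. The substitution $(z,w)\mapsto(sz,w/s)$ moves a given quadratic part into this hyperplane when
\[
b_{02}s^6-a_{20}s^4+b_{20}s^2-a_{02}=0,
\]
and this equation has a nonzero root if $a_{02}b_{02}\ne0$.

The degree is $n$ whenever $\lambda_1\ne0$. For a system of composition type, \eqref{list} gives $N_1=0$ or $P_3\in\C[u,N_1]$. By \eqref{lead}, either alternative implies $a_{20}^3a_{02}=b_{20}^3b_{02}$, which fails for generic $\lambda_i$.
\end{proof}

\section{Conclusion}\label{sec:con}

For $a_{11}b_{11}\ne0$ and a nonexceptional quadratic part, we have classified the weakly persistent centers of every degree: they are exactly the systems of composition type. The same holds when the leading nonlinearity is a generic Hamiltonian field of even degree.

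The classification for $n\ge4$ remains open over the exceptional quadratic parts and, apart from Theorem~\ref{thm:ham}, for $a_{11}b_{11}=0$. Theorems~\ref{thm:ex1} and~\ref{thm:ex2} show that further families of unbounded degree occur in both situations. We also do not know whether every point of $(\mathrm E_1)$ and $(\mathrm E_2)$ carries a polynomial weakly persistent center that is not of composition type.

\end{document}
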